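\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Sharp bounds for the Lugiato-Lefever equation]{Sharp a priori bounds and existence ranges for stationary solutions of the Lugiato-Lefever equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

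\begin{abstract}
Frequency combs are described by $2\pi$-periodic solutions of the equation $-da''=(\ri-\zeta)a+|a|^2a-\ri f$. The known a priori bounds and nonexistence results degenerate as $d\to0$. We prove results that are uniform in $d$. Every solution satisfies $\|a\|_\infty\le3|f|$ and $\|a\|_\infty^2\le\frac{\pi^2}{4}f^2+C$, where the factor $\frac{\pi^2}{4}$ is optimal. Nonconstant solutions exist for some $d<0$ if and only if there are three constant solutions. For $d>0$ and large $|f|$ they exist only if $1-\sqrt{f^2-1}<\zeta<\frac{\pi^2}{8}f^2$. Every $\zeta$ in this interval occurs for some $d>0$, except possibly within $O(f^{-2})$ of the right endpoint.
\end{abstract}

\maketitle

\section{Introduction}

A laser-driven Kerr ring resonator can emit light whose spectrum consists of many equidistant lines, a so-called frequency comb. In the model of Lugiato and Lefever \cite{LL} such a state is a nonconstant solution of
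\begin{equation}\label{LLE}
-da''=(\ri-\zeta)a+|a|^2a-\ri f,\qquad a\in C^2(\R;\C)\ \ 2\pi\text{-periodic}.
\end{equation}
Here $f\in\R$ is the forcing and $\zeta\in\R$ is the detuning. The dispersion $d\ne0$ is called normal if $d<0$ and anomalous if $d>0$. We ask how large a solution can be and for which $(\zeta,f)$ nonconstant solutions exist.

\subsection{Mathematical context and main results}

Mandel and Reichel \cite[Theorems 1 and 2]{MR} proved the bound $\|a\|_\infty\le|f|(1+12\pi^2f^2|d|^{-1})$. They deduced that nonconstant solutions are confined to a $\zeta$-interval, whose length is of order $f^6d^{-2}$ for large $|f|$ and small $|d|$. The best later bound known to us is
\[
\|a\|_\infty\le C(d,f):=|f|(1+2\pi^2f^2|d|^{-1}).
\]
It appears in the work of G\"artner, Mandel and Reichel \cite{GMR} on nonlinear damping and in that of Gasmi, Jahnke, Kirn and Reichel \cite{GJKR} on general forcing. The latter paper also gives uniqueness, for instance if $\sign(d)\zeta>3C(d,f)^2$ or $3C(d,f)^2<1$. All these estimates become void in the limit $d\to0$, in which broad combs occur. Our first result removes the dependence on $d$ and identifies the optimal growth in $f$.

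\begin{theorem}\label{T1}
There are absolute constants $C,f_0>0$ such that the following holds.
\begin{itemize}
\item[(i)] For all $d\ne0$ and $\zeta,f\in\R$ every solution of \eqref{LLE} satisfies $\|a\|_\infty\le3|f|$. It is constant unless $3f^2\ge1$ and $|\zeta|<3f^2$.
\item[(ii)] Every solution also satisfies $\|a\|_\infty^2\le\frac{\pi^2}{4}f^2+C$.
\item[(iii)] If $|f|\ge f_0$, then for suitable $d>0$ and $\zeta$ there is a solution with $\|a\|_\infty^2\ge\frac{\pi^2}{4}f^2-C$.
\end{itemize}
\end{theorem}

Next we describe the sets of admissible detunings
\[
Z_\pm(f):=\{\zeta\in\R:\ \eqref{LLE}\text{ has a nonconstant solution for some $d$ with }\pm d>0\}.
\]
For normal dispersion the answer is complete.

\begin{theorem}\label{T2}
Let $\zeta,f\in\R$. Then $\zeta\in Z_-(f)$ if and only if \eqref{LLE} has three constant solutions, that is, if and only if
\begin{equation}\label{bistable}
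\zeta>\sqrt3\qquad\text{and}\qquad|27f^2-2\zeta^3-18\zeta|<2(\zeta^2-3)^{3/2}.
\end{equation}
\end{theorem}

For anomalous dispersion and strong forcing we determine the range up to an interval whose length tends to zero.

\begin{theorem}\label{T3}
There are absolute constants $C,f_0>0$ such that for $|f|\ge f_0$
\[
\Big(1-\sqrt{f^2-1},\ \frac{\pi^2}{8}f^2-\frac{C}{f^2}\Big]\ \subset\ Z_+(f)\ \subset\ \Big(1-\sqrt{f^2-1},\ \frac{\pi^2}{8}f^2\Big).
\]
\end{theorem}

\noindent{\bf Remarks.} (a) No symmetry or shape of the solutions is assumed. The constants $C$ and $f_0$ are not computed.

(b) Consider the example $f=1.6$, $d=0.1$ from \cite{MR}. The upper bounds for $\|a\|_\infty$ and $\zeta$ are about $4853$ and $1.4\cdot10^8$ in \cite{MR}, and about $810$ and $2\cdot10^6$ in \cite{GJKR}. Theorem~\ref{T1}(i) gives $4.8$ and $7.68$. The one-soliton branch computed in \cite{MR} turns at $\zeta=3.15568$, while $\pi^2f^2/8=3.15827\ldots$

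\subsection{The thresholds in the physics literature}

Both endpoints in Theorem~\ref{T3} are familiar. At $\zeta=1-\sqrt{f^2-1}$ the constant solution has modulus one, which is the onset of its Turing instability \cite{LL}. The value $\pi^2f^2/8$ comes from soliton perturbation theory \cite{KN,BS}. It is used as an approximation of the largest detuning that a single soliton can sustain, see the review \cite{review}. Theorem~\ref{T3} shows that for strong forcing both values are strict bounds for all frequency combs.

\subsection{Further mathematical results}

Small periodic solutions near constant ones were constructed in \cite{MOT,Godey,MR}, among others, and Lemma~\ref{Lbif} below is a simple result of this known type. Large solutions were obtained from dnoidal waves in \cite{HSS}. Solitons and periodic multi-solitons were obtained in \cite{Bengel,BdR} for a fixed ratio $\zeta/f^2\in(0,\pi^2/8)$ and $f\to\infty$. Section~\ref{Sex} uses the same perturbative idea, made uniform near the threshold. The main novelty of this paper lies in the upper bounds and the nonexistence statements. They start from the balance law for $\Im(\bar aa')$ used in \cite{MR}. The idea of proving pointwise gradient bounds by the maximum principle is taken from Modica's work on scalar equations \cite{Modica}.

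\subsection{Structure of the paper}

Section~\ref{Ssetup} collects the basic identities. Theorem~\ref{T2} and Theorem~\ref{T1}(i) are proved in Section~\ref{Sexpl}. Section~\ref{Sup} contains the upper bound for $Z_+(f)$ and Theorem~\ref{T1}(ii), and Section~\ref{Slow} contains the lower bound. The remaining existence statements are proved in Section~\ref{Sex}. Open questions are listed in Section~\ref{Sconc}.

\section{Mathematical setup}\label{Ssetup}

For $z,\tilde z\in\C$ we write $z=z_1+\ri z_2$ and $z\cdot\tilde z=\Re(\bar z\tilde z)$. The letter $C$ denotes absolute constants. If $f=0$, testing \eqref{LLE} with $\bar a$ and taking imaginary parts gives $a=0$. By the symmetry $(a,f)\mapsto(-a,-f)$ we may therefore assume $f>0$. After rescaling $x$ the equation reads
\begin{equation}\label{eqa}
\sign(d)a''+(|a|^2-\zeta+\ri)a=\ri f,
\end{equation}
and varying $|d|$ amounts to admitting all periods.

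The constant solutions are $a_*=\ri f/(\rho-\zeta+\ri)$, where $\rho=|a_*|^2$ is a real root of
\[
\Phi(\rho):=\rho\big(1+(\rho-\zeta)^2\big)=f^2 .
\]
Computing the critical values of $\Phi$ shows that there are three distinct roots exactly if \eqref{bistable} holds. Given a root, we put $r=\sqrt\rho$, $\mu=\rho-\zeta$ and $a=\frac{a_*}{r}(r+w)$. Then $f^2=r^2(1+\mu^2)$ and
\begin{equation}\label{eqw}
\sign(d)w''+(\mu+\ri)w+(|w|^2+2rw_1)(w+r)=0 .
\end{equation}
The linear part is $\sign(d)w''+\cM w$ with $\cM=\left(\begin{smallmatrix}\mu+2\rho&-1\\1&\mu\end{smallmatrix}\right)$. This matrix has determinant $\Phi'(\rho)$ and eigenvalues $\mu+\rho\pm\sqrt{\rho^2-1}$.

\begin{lemma}\label{Lnec}
Let $a$ be a nonconstant solution, $M\ge\max\{\|a\|_\infty,3f\}$ and $y=M^2/3$. Then $y\ge1$ and $|\zeta-\frac1{3y}|\le\sqrt{y^2-1}$. In particular $|\zeta|<y$.
\end{lemma}

\begin{proof}
Let $\rho$ be the smallest root. We test \eqref{eqw} with $\bar w$ over a period and take imaginary parts:
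\[
\int|w|^2=r\int(|w|^2+2rw_1)w_2=r\int\Im\big((r+\bar w)w^2\big)\le rM\int|w|^2 .
\]
Hence $M^{-2}\le\rho$, and so $\Phi(M^{-2})\le f^2\le M^2/9$. This says $1+(\zeta-\frac1{3y})^2\le y^2$. The last claim follows from $\sqrt{y^2-1}<y-\frac1{2y}$.
\end{proof}

\begin{lemma}\label{Lbif}
If \eqref{bistable} holds, then $\zeta\in Z_-(f)$. If $f>1$ and $1-\sqrt{f^2-1}<\zeta\le f^2$, then $\zeta\in Z_+(f)$.
\end{lemma}

\begin{proof}
In the first case take the middle root, for which $\det\cM<0$. In the second case $\Phi(\zeta)\le f^2$, so there is a root $\rho\ge\zeta$, and $\det\cM>0$. This root exceeds $1$: for $\zeta>1$ this is clear, and for $\zeta\le1$ the function $\Phi$ increases on $[0,\infty)$ with $\Phi(1)<f^2$.

In both cases $\sign(d)\cM$ is invertible with two distinct real eigenvalues, and the larger one, $d_0$, is positive. Let $e$ be a corresponding eigenvector. In the original variable the linearization is $|d|w''+\sign(d)\cM w$. On even $2\pi$-periodic functions it is Fredholm of index zero. At $|d|=d_0$ its kernel is spanned by $e\cos x$, and its derivative with respect to $|d|$ maps this function to $-e\cos x$, which is not in the range. Under these hypotheses the Crandall-Rabinowitz theorem \cite{CR} provides solutions $w=te\cos x+o(t)$, $t\to0$, with $|d|$ near $d_0$.
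\end{proof}

For $d>0$ and $\mu\ne0$ we shall use the scaling $\eps=1/|\mu|$, $\kappa=r\sqrt\eps$, $u(x)=\sqrt\eps\,w(\sqrt\eps x)$. It gives
\begin{equation}\label{equ}
u''+\sign(\mu)u+P(u+\kappa)+\ri\eps u=0,\qquad P:=|u|^2+2\kappa u_1 .
\end{equation}
The functions $\cE:=\frac12|u'|^2+\frac12\sign(\mu)|u|^2+\frac14P^2$ and $J:=\Im(\bar uu')$ satisfy
\begin{equation}\label{EJ}
\cE'=-\eps J,\qquad J'=\kappa Pu_2-\eps|u|^2 .
\end{equation}
Finally we fix the notation
\[
F_0=\frac{2\sqrt2}{\pi},\qquad S=\sqrt2\sech x,\qquad\cL_+=\partial_x^2+3S^2-1,\qquad\cL_-=\partial_x^2+S^2-1 .
\]
Recall that $S''=S-S^3$, so that $\cL_-S=\cL_+S'=0$.

\section{Proof of Theorem \ref{T2} and Theorem \ref{T1}(i)}\label{Sexpl}

We use the theorem of Finsler and Calabi \cite{Calabi}: two real quadratic forms on $\R^n$, $n\ge3$, without a common nontrivial zero have a positive definite linear combination.

\begin{proof}[Proof of Theorem \ref{T2}]
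By Lemma~\ref{Lbif} it remains to show that all solutions are constant if $d<0$ and \eqref{bistable} fails. On $\R\times\C\cong\R^3$ consider the complex-valued quadratic form
\[
\cQ(s,\xi)=(\mu+\ri)|\xi|^2+(s+2r\xi_1)(s+r\bar\xi).
\]
Testing \eqref{eqw} with $\bar w$ gives
\begin{equation}\label{testQ}
\int|w'|^2+\int\cQ(|w|^2,w)=0 .
\end{equation}
We claim that for a suitable root $\rho$ there is a unit vector $(\alpha_1,\alpha_2)$ with $\alpha_1\Re\cQ+\alpha_2\Im\cQ\ge0$.

Suppose first that there is only one real root and that it is simple. A nontrivial zero of $\cQ$ has $\xi\ne0$, so we may take $|\xi|=1$. Multiplication by $\xi$ gives $(\mu+\ri)\xi+(s+2r\xi_1)(s\xi+r)=0$. If $s\ne0$, then $w=s\xi$ is a second constant solution. If $s=0$, then $\cM\xi=0$ and hence $\Phi'(\rho)=0$. Both are impossible, and the claim follows from the Finsler-Calabi theorem. In the remaining case $f^2$ is a critical value of $\Phi$. Then $f$ is a limit of values of the first kind, and the claim follows by passing to the limit in $r$ and $(\alpha_1,\alpha_2)$ along a subsequence.

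Since $\cQ(1,0)=1$ we have $\alpha_1\ge0$. Since $\Im\cQ=|\xi|^2-r\xi_2(s+2r\xi_1)$ changes sign, $\alpha_1\ne0$. Now \eqref{testQ} implies $\alpha_1\int|w'|^2\le0$, so $a$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Constant solutions satisfy $|a|\le f$. Let $a$ be nonconstant and $M=\|a\|_\infty$. It suffices to prove $M\le3f$, because the second assertion then follows from Lemma~\ref{Lnec}.

\medskip\noindent{\em Step 1: $d<0$.} By Theorem~\ref{T2} there are three roots. The largest satisfies $\rho>\frac23\zeta>1$. Hence $f>1$ and $f^2\ge\rho+(\zeta-\rho)^2\ge\zeta-\frac14$. At a maximum point of $|a|$ we have $0\ge a\cdot a''\ge M^2(M^2-\zeta)-fM$. Thus either $M\le f$ or $M^2\le\zeta+1$, and in both cases
\begin{equation}\label{normalbound}
\|a\|_\infty^2\le f^2+\tfrac54\le\tfrac94f^2 .
\end{equation}

\noindent{\em Step 2: $d>0$.} The function $E=\frac12|a'|^2+\frac14|a|^4-\frac\zeta2|a|^2-fa_2$ satisfies
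\begin{equation}\label{E2}
E'=-\Im(\bar aa'),\qquad E''=|a|^2-fa_1 .
\end{equation}
Suppose $M>3f$, so that Lemma~\ref{Lnec} applies with $y=M^2/3$. Put $B=6y-\frac32\zeta>\frac92y$ and $Q=2E+|a|^2/B$. At a maximum point of $Q$,
\[
0\ge\tfrac B2Q''=B(|a|^2-fa_1)+|a'|^2-|a|^4+\zeta|a|^2+fa_2 .
\]
We use this to eliminate $|a'|^2$ from $Q$. With $t=|a|/M\in[0,1]$ and $f<M/3$ we get
\[
M^{-2}\max Q\le g(t):=\tfrac92yt^4-At^2+Dt,\qquad A=6y+\tfrac\zeta2-\tfrac1B,\quad D=\tfrac13\sqrt{B^2+9}.
\]
Evaluating $Q$ at a maximum point of $|a|$ gives $M^{-2}\max Q\ge H:=\frac32y-\zeta+\frac1B-\frac23$. We reach a contradiction by showing $g<H$ on $[0,1]$.

We have $\frac{41}8y<A<\frac{13}2y$. So $g$ is convex on $[\frac12,1]$, and only $t=1$ and $t\le\frac12$ need to be checked. From $D\le\frac B3+\frac3{2B}$ we get $H-g(1)\ge y-\frac23-\frac3{2B}>0$. For $t\le\frac12$ put $\eta=y-\zeta\in(0,2y)$, so that $B=\frac32(3y+\eta)$. Then
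\[
g(t)\le Dt-4yt^2\le\frac{D^2}{16y}\le\frac{9y+8\eta}{64}+\frac1{16y},
\]
and therefore $H-g(t)\ge\frac{23}{64}y+\frac78\eta+\frac1B-\frac1{16y}-\frac23$. If $\zeta\le0$, then $\eta\ge y\ge1$ and this is positive. If $\zeta>0$, we use $B<6y$ and $\eta\ge y-\sqrt{y^2-1}-\frac1{3y}$ to obtain
\[
H-g(t)\ge\frac{79y-56\sqrt{y^2-1}}{64}-\frac3{16y}-\frac23\ge\frac{55-12}{64}-\frac23>0 .
\]
Here $56\sqrt{y^2-1}+55\le79y$ holds by the Cauchy-Schwarz inequality.
\end{proof}

\section{Proof of the upper bound in Theorem \ref{T3} and of Theorem \ref{T1}(ii)}\label{Sup}

We now replace the term $|a|^2/B$ of the last proof by a function of the modulus for which the argument is exact along the soliton $S$.

\subsection{The comparison function}

For $t\ge0$ let
\[
k(t)=\frac2\pi\int_0^\infty\frac{dx}{\cosh x\,(\cosh x+t)} .
\]
Then $k>0>k'$, and $k,k'$ are bounded. For $t<1$ we have $tk(t)=1-\frac2\pi\frac{\arccos t}{\sqrt{1-t^2}}$. By differentiation and analyticity,
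\begin{equation}\label{odek}
t(1-t^2)k'+(1-2t^2)k=\tfrac2\pi-t\qquad(t\ge0).
\end{equation}
Thus $k(0)=\frac2\pi$ and $k(1)=1-\frac2\pi>\frac13$. We fix $t_0>1$ with $k(t_0)\ge\frac13$.

Let $\lambda\in\R$ and $b\ge0$ satisfy $R^2:=2\lambda+b^2\ge2$, and put $\Lambda^2=R^2+b^2$. For a $C^2$-function $u$ define
\begin{gather*}
s=|u|,\qquad\sigma=\sqrt{s^2+b^2},\qquad t=\sigma/\Lambda,\qquad\beta=2\int_0^tk,\\
\delta_1=u\cdot u''-s^2(\lambda-s^2),\qquad\delta_2=|u'|^2-\tfrac12\sigma^2(R^2-s^2),\\
\Delta=\frac{2k(t)}{\Lambda\sigma}\delta_1+\frac{2k'(t)s^2}{\Lambda^2\sigma^2}\delta_2 .
\end{gather*}
Note that $0\le\beta\le\frac4\pi t\le F_0\sigma$. Moreover $\delta_2\ge\frac12\sigma^2\Lambda^2(t^2-1)$, so $t\le t_0$ whenever $\delta_2/\sigma$ lies below a small absolute constant.

\begin{lemma}\label{Lbar}
At points with $\sigma>0$ we have
\begin{equation}\label{B1}
\beta''+s^2\ge\frac{2\Lambda s^2}{\pi\sigma}+\frac{2k(t)b^2}{\Lambda\sigma^3}|u'|^2+\Delta,
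\end{equation}
with equality for real-valued $u$. If also $t\le t_0$, then, with $c_0=\frac23-\frac2\pi>0$,
\begin{equation}\label{B2}
\beta''+s^2\ge\frac2\pi Rs+\frac{b^2}{\Lambda\sigma^3}\Big(c_0|u'|^2+\frac2\pi\delta_2\Big)+\Delta .
\end{equation}
\end{lemma}

\begin{proof}
From $\sigma\sigma'=u\cdot u'$ we get $\sigma'^2\le s^2\sigma^{-2}|u'|^2$ and $\sigma\sigma''\ge b^2\sigma^{-2}|u'|^2+u\cdot u''$, with equality for real $u$. We insert this in $\beta''=2k'\Lambda^{-2}\sigma'^2+2k\Lambda^{-1}\sigma''$. Since $R^2-s^2=\Lambda^2(1-t^2)$ and $\lambda-s^2=\Lambda^2(\frac12-t^2)$, we find
\[
\beta''\ge\frac{s^2}t\big(t(1-t^2)k'+(1-2t^2)k\big)+\frac{2kb^2}{\Lambda\sigma^3}|u'|^2+\Delta .
\]
By \eqref{odek} this is \eqref{B1}. For \eqref{B2} use $2k\ge c_0+\frac2\pi$, the definition of $\delta_2$, and
$2\Lambda^2s^2+b^2(R^2-s^2)=\Lambda^2s^2+R^2\sigma^2\ge2\Lambda Rs\sigma$.
\end{proof}

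\subsection{A second order inequality}

At $\zeta=\pi^2f^2/8$ the leading terms in our argument cancel. The next lemma gives the sign of the following term.

\begin{lemma}\label{Lint}
Let $\gamma=1-F_0^2$ and $p=S+xS'+F_0(1-S^2)$. If $\tau$ is an even solution of $(S^2\tau')'=S^2-F_0S^3$, then $\tau'$ is bounded and
\[
I:=\int_\R\Big(p\,(S\tau'^2-3F_0S^2\tau)+\tfrac12F_0S(\gamma+\tau^2+2\tau)\Big)dx>0 .
\]
\end{lemma}

\begin{proof}
In this proof $c=\sech x$, $t=\tanh x$, $\theta=\int_0^xc$, $A=\frac2\pi$, and all other integrals are over $(0,\infty)$. The function $j=c^2\tau'$ satisfies
\[
j'=c^2-2Ac^3,\qquad j=t-A\theta-Atc .
\]
As $j(\infty)=0$ we have $j=O(c^2)$, so $\tau'$ is bounded. Integration by parts reduces the following integrals to standard ones:
\begin{gather*}
\int xj=\frac{\pi^2}{12}-1,\qquad\int\frac{xj}c=-A,\qquad\int\frac{tj}c=2A-\frac\pi2,\\
\int tj=2\log2-\frac32,\qquad\int tcj=\frac\pi4-\frac{4A}3,\qquad\int tc^2j=-\frac1{24}.
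\end{gather*}
For $\tilde p=p/\sqrt2=c(1-xt)+A(1-2c^2)$ one checks $3\tilde pc^2=\Xi'+(1-A^2)c$ and $\tilde pc^{-3}=\Pi'$, where
\[
\Xi=xc^3+(1-A^2)tc-2Atc^2-Aj,\qquad
\Pi=\frac{3x}4-\frac x{2c^2}+\frac{3t}{4c^2}+\frac{At}{3c^3}-\frac{4At}{3c}.
\]
Write $\tau=\bar\tau+\tilde\tau$ with $\bar\tau\in\R$ and $\int c\tilde\tau=0$. Since $\int Ac=1$ and $\gamma=1-2A^2$, integration by parts gives
\begin{equation}\label{Isplit}
\frac I2=(\gamma-2\gamma\bar\tau+\bar\tau^2)+A\int c\tilde\tau^2+4T,\qquad T=\int j\big(A\Xi c^{-2}-\Pi j'\big).
\end{equation}
The first term is at least $\gamma-\gamma^2>0.153$.

For the second term let $\psi=(2xc-tc)'/c=3-2xt-2c^2$. Then $\int c\psi\tilde\tau=-\int(2x-t)j/c=4A-\frac\pi2$ and $\int c\psi^2=\frac{\pi^3}4-\frac{13\pi}{12}$. By the Cauchy-Schwarz inequality
\[
A\int c\tilde\tau^2\ge A\,\frac{(4A-\pi/2)^2}{\pi^3/4-13\pi/12}>0.139 .
\]

In the third term we use $\int j^2c^{-2}=-\int(x+tc^{-2})jj'$ and $\int xjj'=-\frac12\int j^2$ to get
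\begin{align*}
T={}&\frac12\int xj+\Big(\frac38-\frac{A^2}2\Big)\int j^2+\Big(\frac{2A}3-A^3\Big)\int\frac{tj}c-\Big(\frac34+\frac{A^2}3\Big)\int tj\\
&+\Big(\frac{17A}6-2A^3\Big)\int tcj-\frac{8A^2}3\int tc^2j .
\end{align*}
Since $\int t^2c^2=\frac13$ we have $\int j^2\ge3(\int tcj)^2$. Term by term,
\[
T>-0.08877+0.00207-0.04952+0.10063-0.08168+0.04503=-0.07224 .
\]
Hence \eqref{Isplit} gives $I/2>0.153+0.139-0.289>0$.
\end{proof}

\subsection{The largest detuning}

\begin{proposition}\label{Pup}
If $f$ is sufficiently large and $\zeta\in Z_+(f)$, then $\zeta<\pi^2f^2/8$.
\end{proposition}

\begin{proof}
Suppose there is a sequence of nonconstant solutions with $d>0$, $f\to\infty$ and $\zeta\ge\pi^2f^2/8=f^2/F_0^2$. We omit the index and pass to subsequences freely. As $\Phi(1)>f^2$, the smallest root has $r<1$. We use \eqref{equ} for this root, so $\mu<0$ and $\eps\to0$. Put $F=\kappa/\eps$. By Theorem~\ref{T1}(i) we have $s=|u|\le4$ and
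\[
\frac13<\frac{f^2}\zeta=\frac{F^2(1+\eps^2)}{1+F^2\eps^2}\le F_0^2 .
\]
With $\gamma$ from Lemma~\ref{Lint} it follows that
\begin{equation}\label{Fbound}
\tfrac12\le F\le F_0(1+\gamma\eps^2)^{-1/2}.
\end{equation}

\noindent{\em Step 1: Choice of a maximum point.} Take $\lambda=1$ and $\vartheta=1+M\eps^2$. The absolute constant $M$ is chosen in Step 2. Until then all constants are independent of $M$, provided $M\eps^2\le1$. For $b\ge0$ let
\[
Q_b=\cE-\tfrac14R^2b^2-\eps^2\Theta,\qquad\Theta=Fu_2-\vartheta(\beta-2F_0b).
\]
Then $|\Theta|\le C\sigma$. Wherever $\sigma>0$, \eqref{equ} and \eqref{EJ} give
\begin{gather}
\eps^{-2}Q_b''=\vartheta(\beta''+s^2)-M\eps^2s^2-Fu_2+\kappa u_1,\label{Q2}\\
\delta_1=-3\kappa s^2u_1-2\kappa^2u_1^2,\qquad\delta_2=2Q_b+2\eps^2\Theta-2\kappa s^2u_1-2\kappa^2u_1^2.\label{defects}
\end{gather}
The number $\max Q_b$ is continuous in $b$ and tends to $-\infty$ as $b\to\infty$. If $\max Q_0>0$, we choose $b>0$ with $\max Q_b=0$. Otherwise we choose $b=0$. In that case $u$ has no zero, since $Q_0\le0$ would force $u'=0$ there and hence $u\equiv0$. So in both cases $\sigma>0$ and $Q_b\le0$ everywhere.

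Let $x_*$ be a maximum point of $Q_b$. In Steps 2 and 3 everything is evaluated at $x_*$. By \eqref{defects} we have $\delta_2\le C\eps\sigma$, hence $t\le t_0$. As $bQ_b(x_*)=0$, we also have
\begin{equation}\label{Delta}
\Delta=2k'(t)Q_b+O(\eps|u_1|+\eps^2s),\qquad k'(t)Q_b\ge0\qquad\text{at }x_*.
\end{equation}

\noindent{\em Step 2: $s(x_*)$ is bounded below.} If $s=0$, then $b>0$, $\Theta>0$ and $u'\ne0$. Then \eqref{B1} gives $Q_b''>0$, which is impossible. So $s>0$. We claim
\begin{equation}\label{claim}
\vartheta(\beta''+s^2)-Fu_2\ge\tfrac12(\vartheta F_0s-Fu_2)-C(\eps|u_1|+\eps^2s).
\end{equation}
If $b=0$ or $\Theta\ge0$, then $b^2\sigma^{-3}\delta_2\ge-C\eps|u_1|$, and the claim follows from \eqref{B2} and $\frac2\pi R\ge F_0\ge F$. If $\Theta<0$, then $Fu_2<\vartheta F_0(\sigma-2b)$. Together with $s^2/\sigma\ge\sigma-b$ this yields
\[
\vartheta\frac{2\Lambda s^2}{\pi\sigma}-Fu_2\ge\vartheta F_0(\sigma-b)-Fu_2\ge\tfrac12(\vartheta F_0\sigma-Fu_2),
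\]
and the claim follows from \eqref{B1}.

We combine \eqref{claim} with \eqref{Q2} and $Q_b''\le0$. The term $\eps|u_1|$ is absorbed by means of $u_1^2\le2s(s-u_2)$ and Young's inequality. The result is
\[
M\eps^2s(F_0-2s)+(F_0-F)s+\tfrac14(s-u_2)\le C_1\eps^2s
\]
with an absolute constant $C_1$. We fix $M=3C_1$. Then $s>\frac14$, and consequently $F_0-F=O(\eps^2)$, $s-u_2=O(\eps^2)$ and $u_1=O(\eps)$.

\medskip\noindent{\em Step 3: The data at $x_*$ approach the soliton.} By \eqref{Q2} we now have $\beta''+s^2\le F_0s+O(\eps^2)$. So \eqref{B2} and \eqref{Delta} give
\[
\big(\tfrac2\pi R-F_0\big)s+2k'(t)Q_b\le C\eps^2 .
\]
Both terms are nonnegative. Hence $b^2$, $Q_b$ and $\cE$ are $O(\eps^2)$. Moreover $Q_b'=0$ means $J=-\eps\Theta'=O(\eps)$. Therefore $(u,u')(x_*)\to(\ri S(x_0),\ri S'(x_0))$ for some $x_0\in\R$.

\medskip\noindent{\em Step 4: Passage to the limit.} We translate so that $x_*=x_0$. By continuous dependence $u\to\ri S$ in $C^2_{\rm loc}(\R)$. Also $\beta\to\beta_S:=2\int_0^{S/\sqrt2}k$ in $C^2_{\rm loc}(\R)$, and $\beta_S''=F_0S-S^2$ by the equality case of \eqref{B1}.

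On compact intervals write $u=\ri se^{-\ri\eps\tau_\eps}$ with $\tau_\eps(x_0)$ bounded. Then $J=-\eps s^2\tau_\eps'$, and \eqref{EJ} becomes $(s^2\tau_\eps')'=s^2-FPu_2$, with $s^2\tau_\eps'=\Theta'$ at $x_0$. So $\tau_\eps\to\tau$ in $C^1_{\rm loc}(\R)$, where
\[
(S^2\tau')'=S^2-F_0S^3=(F_0S-\beta_S)''
\]
and $S^2\tau'=(F_0S-\beta_S)'$ at $x_0$. The last identity then holds everywhere, so $\tau$ is even.

We apply \eqref{B2} to the real function $s$ in place of $u$. This leaves $\beta$ unchanged and replaces $\delta_1,\delta_2$ by $\tilde\delta_1=\delta_1+J^2/s^2$ and $\tilde\delta_2=\delta_2-J^2/s^2$. By \eqref{defects}, locally uniformly,
\begin{align*}
\eps^{-2}\tilde\delta_1/s&\to g:=S\tau'^2-3F_0S^2\tau,\\
\eps^{-2}(\tilde\delta_2-2Q_b)&\to e:=2(F_0S-\beta_S)-2F_0S^3\tau-S^2\tau'^2,
\end{align*}
and $b^2\tilde\delta_2=o(\eps^2)$. Using $k'Q_b\ge0$, \eqref{Fbound} and \eqref{Q2} we obtain $\eps^{-4}Q_b''\ge\Psi-o(1)$ locally uniformly, where
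\[
\Psi=k'e+\sqrt2kg+M\beta_S''+\tfrac12F_0S(\gamma+\tau^2+2\tau)\in L^1(\R)
\]
and $k,k'$ are evaluated at $S/\sqrt2$. Since $x_0$ is a global maximum point, for every $L>0$
\[
\int_\R(L-|x-x_0|)_+Q_b''\,dx=Q_b(x_0+L)+Q_b(x_0-L)-2Q_b(x_0)\le0 .
\]
We divide by $\eps^4L$, let $\eps\to0$ and then $L\to\infty$. This gives $\int_\R\Psi\le0$.

\medskip\noindent{\em Step 5: Computation of $\int\Psi$.} The operator $\cL_+:H^2(\R)\to L^2(\R)$ is selfadjoint and Fredholm, and its kernel is spanned by the odd function $S'$. So $\cL_+\varphi=g$ has an even solution, which decays exponentially because $g$ does. Differentiation shows $e'=2S'g$, hence $e=2(S'\varphi'-S''\varphi)$. For $b=0$ and positive functions $s$, the equality case of \eqref{B1} reads
\[
\beta''+s^2-F_0s=k'(t)\big(s'^2-s^2+\tfrac12s^4\big)+\sqrt2k(t)(s''-s+s^3).
\]
Linearizing this identity at $S$ in the direction $\varphi$ gives
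\[
(\sqrt2k\varphi)''+(2S-F_0)\varphi=k'e+\sqrt2kg .
\]
From $\cL_+(S+xS')=2S$ and $\cL_+(S^2-1)=1$ we get $\cL_+p=2S-F_0$. Therefore $\int(k'e+\sqrt2kg)=\int pg$. Hence $\int\Psi=I>0$ by Lemma~\ref{Lint}, contradicting Step 4.
\end{proof}

\subsection{The largest amplitude}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
By part (i) and \eqref{normalbound} we may assume that $d>0$, $f$ is large and $a$ is nonconstant. This time put $\eps=f^{-2}$, $\lambda=\zeta/f^2$ and $u(x)=a(x/f)/f$. Then
\[
u''+(s^2-\lambda)u=\ri\eps(1-u),\qquad s=|u|\le3,\qquad-3<\lambda<\pi^2/8 .
\]
Let $R\ge R_0:=\frac\pi2+A\eps$, with $A>0$ to be chosen. Then $b^2=R^2-2\lambda$ satisfies $A\eps\le b^2\le4R^2$. By \eqref{E2} the function $Q_R=\frac12\delta_2-\eps u_2+\eps^2\beta$ satisfies $Q_R''=\eps^2(\beta''+s^2-u_1)$.

Suppose $\max Q_{R_0}\ge0$. As $\max Q_R\to-\infty$ for $R\to\infty$, we have $\max Q_R=0$ for some $R\ge R_0$. At a maximum point $|\delta_1|\le\eps s$ and $|\delta_2|\le C\eps\sigma$. Hence $t\le t_0$, and \eqref{B2} gives
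\[
\Big(\frac2\pi R-1\Big)s+c_0\frac{b^2|u'|^2}{\Lambda\sigma^3}\le C\eps,
\]
with $C$ independent of $A$ and $R$. If $s\ge1$, the first term is at least $2A\eps/\pi$. If $s<1$, the second term is at least
\[
c_0\frac{b^2(R^2-1)}{2\Lambda^2}-C\eps\ge\frac{c_0A\eps}{20}-C\eps .
\]
For a large absolute constant $A$ both cases are impossible. Thus $Q_{R_0}<0$, and so $\frac12\sigma^2(s^2-R_0^2)\le\delta_2\le2\eps s$ everywhere. This implies $s^2\le R_0^2+4\eps\le\frac{\pi^2}4+C\eps$, which is the assertion.
\end{proof}

\section{Proof of the lower bound in Theorem \ref{T3}}\label{Slow}

\begin{proposition}\label{Plow}
There is $\mu_0>0$ such that all solutions of \eqref{LLE} are constant if $d>0$, $\zeta\le-\mu_0$ and $f^2\le1+(1-\zeta)^2$.
\end{proposition}

\begin{proof}
As $\Phi(1)\ge f^2$, there is a root with $r\le1$, and $\mu\ge\mu_0$. We use \eqref{equ} and put $\nu=\sqrt\eps$, so that $\kappa=r\nu$. With $v=u'$, $z=u+\kappa$ and $q=1+P\ge1-\kappa^2$ we have
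\begin{equation}\label{sys}
v'=-qz+\kappa-\ri\eps u,\qquad q'=2z\cdot v .
\end{equation}
For small $\nu$ we construct a function of $X=(u,v)\in\R^4$ that decreases strictly along every nonzero solution. This excludes nonzero periodic solutions. All quantities below are regarded as functions of $X$, $\nu$ and $r\in[0,1]$. The index $0$ denotes their value at $\nu=0$, and all $O$-terms are uniform.

\medskip\noindent{\em Step 1: A corrected angular momentum.} Let $V=|v|^2$, $N=\sqrt{q^2+2V}$ and
\[
h=\int_0^\infty\frac{dy}{(q+y)^2+2V},\qquad\omega=-2\partial_Vh>0,\qquad\chi=\frac2{N^2}-q\omega,\qquad m=\frac{\chi h+\omega}2 .
\]
For $q\ge0$, $(q,v)\ne0$ these functions are smooth and homogeneous in $(q,v)$, of degrees $-1,-2,-2,-3$. We have $\partial_qh=-N^{-2}$, so Euler's relation gives $\omega V=h-qN^{-2}$. Hence $\chi V=1-qh$ and $2qm=2N^{-2}-\chi^2V$. The denominator in the integral lies between $(q+y)^2$ and $(N+y)^2$. It follows that
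\begin{equation}\label{hbounds}
\frac1N\le h\le\frac1q,\qquad0\le\chi\le\frac2{N(N+q)}\le\frac1{qN},\qquad0<m\le\frac1{qN^2}.
\end{equation}
Define $K=J+\kappa(1-h)v_2$. By \eqref{sys} we have $h'=-\chi\,z\cdot v-\omega(\kappa v_1-\eps J)$. With \eqref{EJ} this gives
\[
K'=\kappa\chi(v_2\,z\cdot v-Vu_2)+\kappa^2\omega v_1v_2-\eps|u|^2-\kappa\eps\big((1-h)u_1+\omega v_2J\big).
\]
Since $v_2\,z\cdot v-Vu_2=v_1(J+\kappa v_2)=v_1(K+\kappa hv_2)$, we arrive at
\begin{equation}\label{Kprime}
K'=\kappa\chi v_1K+2\kappa^2mv_1v_2-\eps|u|^2-\kappa\eps\big((1-h)u_1+\omega v_2J\big).
\end{equation}

\noindent{\em Step 2: A virial correction.} Consider the functions
\[
n=\sqrt{1+4\cE}-1,\qquad\ell=\frac{4+3n}{4(1+n)^2}
\]
of $\cE\ge0$. We have $N_0=1+n_0$, $N=(1+O(\nu))N_0$ and $n=(1+O(\nu))n_0$. The number $n_0$ is comparable to $|X|^2$ for $|X|\le1$ and to $N_0$ for $|X|\ge1$. As $r\le1$, the bilinear form $B(u,v)=u\cdot v-r^2(u_1v_2+u_2v_1)$ is positive semidefinite. Put $D=B(v,v)$ and $\tilde K=K-\eps\ell\,u\cdot v$. From \eqref{Kprime} and $(u\cdot v)'=V-q|u|^2-\kappa Pu_1$ we get $\tilde K'=\kappa\chi v_1\tilde K+\eps\cR$, where
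\begin{align*}
\cR={}&-mD-(\ell-m)V-(1-\ell q)|u|^2\\
&+\kappa\big((\ell P-1+h)u_1-\omega v_2J+\chi\ell v_1\,u\cdot v\big)+\eps\frac{d\ell}{d\cE}J\,u\cdot v .
\end{align*}
By \eqref{hbounds} and $1\le q_0\le N_0$,
\begin{equation}\label{R0}
\cR_0\le-m_0D-\frac{n_0}{4N_0^2}\big(3V+q_0|u|^2\big).
\end{equation}

We compare $\cR$ with $\cR_0$. Near $X=0$ we have $h=1-P+O(|X|^2)$, $\ell=1+O(|X|^2)$ and $m=1+O(|X|)$. So $\cR=-D+O(|X|^3)$ for every $\nu$, and $D$ does not depend on $\nu$. By Taylor's theorem
\[
\cR=\cR_0+\nu T(X)+O(\nu|X|^4)\qquad(|X|\le1),
\]
where $T$ is a cubic form whose coefficients are bounded functions of $\nu$ and $r$. For $|X|\ge1$ we use homogeneity and the estimates
\begin{gather*}
|u|^2\le N_0,\qquad|v|\le N_0,\qquad\ell=O(N_0^{-1}),\qquad d\ell/d\cE=O(N_0^{-3}),\\
q-q_0=O(\nu N_0^{1/2}),\qquad\cE-\cE_0=O(\nu N_0^{3/2}).
\end{gather*}
They give $\cR=\cR_0+O(\nu N_0^{1/2})$ there.

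\medskip\noindent{\em Step 3: Removal of the cubic term.} Differentiation along the linearization of \eqref{equ} at $0$ is a linear map on the space of cubic forms in $X$. For $\nu=0$ the linearization is $u''+u=0$, so this map has the eigenvalues $\pm\ri,\pm3\ri$. For small $\nu$ it is therefore uniformly invertible. Let $\Sigma$ be the preimage of $T$, multiplied by a fixed smooth cutoff function that equals $1$ for $|X|\le1$ and $0$ for $|X|\ge2$. Then $\Sigma'=T+O(|X|^4)$ for $|X|\le1$, and $\Sigma'$ is bounded. Put
\[
\cK=\tilde K-\nu^3\Sigma,\qquad\Omega=m_0D+n_0^2/N_0 .
\]
By Step 2, for all $X$,
\begin{equation}\label{cK1}
\cK'=\kappa\chi v_1\cK+\eps\cR_0+O(\nu^3\Omega).
\end{equation}
We claim that also
\begin{equation}\label{cK2}
\cK=\theta J+\kappa(1-h_0)v_2+Y\qquad\text{with}\quad Y^2\le C\eps^2n_0\Omega,
\end{equation}
where $\theta=1+\kappa^2$ for $|X|\le1$ and $\theta=1$ otherwise. For $|X|>1$ the estimates above give $Y=O(\eps N_0^{1/2})$, which suffices. For $|X|\le1$ we have $h_0-h=2\kappa u_1(1+O(|X|))$ and $2r^2u_1v_2-u\cdot v=r^2J-B(u,v)$. Hence $Y=-\eps B(u,v)+O(\eps|X|^3)$. The claim follows because $B(u,v)^2\le2|u|^2D$ and $m_0$ has a positive lower bound on the unit ball.

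\medskip\noindent{\em Step 4: The Lyapunov function.} Along a nonzero solution $\cE>0$, so we may define $G=\exp\big(\int_1^\cE\frac{dy}{\eps n(y)}\big)$. By \eqref{EJ} we have $G'=-GJ/n$. From \eqref{cK1} and \eqref{cK2},
\[
\frac{(G\cK)'}G=-\frac{\cK^2}{\theta n}+\Gamma\cK+\eps\cR_0+O(\nu^3\Omega),\qquad
\Gamma=\kappa\chi v_1+\frac{\kappa(1-h_0)v_2+Y}{\theta n}.
\]
By \eqref{hbounds} we have $0\le1-h_0\le n_0/N_0$ and $0\le\chi\le(1+O(\nu))/N_0$. Thus
\[
|\Gamma|\le(1+O(\nu))\Big(\frac{\nu\sqrt{2V}}{N_0}+\frac{|Y|}{n_0}\Big).
\]
For small $\nu$ this implies
\[
-\frac{\cK^2}{\theta n}+\Gamma\cK\le\frac{\theta n}4\Gamma^2\le\frac58\,\eps\,\frac{n_0V}{N_0^2}+C\eps^2\Omega .
\]
Finally we use \eqref{R0} and $V+2q_0|u|^2\ge2\cE_0\ge\frac12n_0N_0$ to obtain
\[
\frac{(G\cK)'}G\le-\eps m_0D-\frac{\eps n_0}{8N_0^2}\big(V+2q_0|u|^2\big)+C\nu^3\Omega\le-\eps\Big(\frac1{16}-C\nu\Big)\Omega .
\]
This is negative if $\mu_0$ is large.
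\end{proof}

\section{Existence of solitons and end of the proofs}\label{Sex}

\begin{proposition}\label{Pex}
There is $C>0$ with the following property. If $\zeta$ is sufficiently large and $F_0+C\zeta^{-2}\le f/\sqrt\zeta\le1$, then for some $d>0$ there is a nonconstant solution with $\|a\|_\infty^2\ge2\zeta-C$.
\end{proposition}

\begin{proof}
Let $\eps=1/\zeta$, $L=2\log\zeta$ and $\theta\in[0,1]$. With real functions $U,W$ and a real number $\eta$ we set
\[
a(x)=\sqrt\zeta\,\frac{1+\ri\theta}{\sqrt{1+\theta^2}}\,(U+\ri\eps W)(\sqrt\zeta x),\qquad f=\eta\sqrt{\zeta(1+\theta^2)} .
\]
By even reflection we obtain a periodic solution of \eqref{eqa} if, on $[0,L]$,
\begin{equation}\label{UW}
\begin{aligned}
U''+(U^2+\eps^2W^2-1)U&=\eps^2W+\eps\theta\eta,\qquad U'(L)=0,\\
W''+(U^2+\eps^2W^2-1)W&=\eta-U,
\end{aligned}
\end{equation}
and $(U,W,\eta)$ lies in the subspace of $C^2([0,L])^2\times\R$ given by $U'(0)=W(0)=W'(0)=W'(L)=0$.

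\medskip\noindent{\em Step 1: Linear estimates.} On this space we have, uniformly for large $L$,
\begin{equation}\label{lin}
\|U\|_{C^2}\le C\big(\|\cL_+U\|_\infty+|U'(L)|\big),\qquad\|W\|_{C^2}+|\eta|\le C\|\cL_-W-\eta\|_\infty .
\end{equation}
Indeed, $3S^2\le\frac12$ on $[2,L]$. There the maximum principle gives $|U|\le C(|U(2)|+|U'(L)|+\|\cL_+U\|_\infty)$, and likewise for $W$. If \eqref{lin} failed along a sequence $L\to\infty$, a normalized subsequence would therefore converge locally to a nontrivial bounded solution on $[0,\infty)$ of
\[
\cL_+U=0,\ U'(0)=0\qquad\text{or}\qquad\cL_-W=\eta,\ W(0)=W'(0)=0 .
\]
In the first case the Wronskian of $U$ and $S'$ vanishes, so $U(0)=0$ and $U=0$. In the second case testing with $S$ gives $\eta=0$ and then $W=0$. This proves \eqref{lin}. Both operators in \eqref{lin} are Fredholm of index zero, hence invertible.

\medskip\noindent{\em Step 2: The nonlinear problem.} Let $(W_*,\eta_*)$ solve $\cL_-W_*-\eta_*=-S$. It is bounded by \eqref{lin}. Testing with $S$ and using $e^{-L}=\eps^2$ we find
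\[
\eta_*=\frac{\int_0^\infty S^2}{\int_0^\infty S}+O(\eps^2)=F_0+O(\eps^2).
\]
The triple $(S,W_*,\eta_*)$ satisfies \eqref{UW} up to an error $O(\eps^2+\eps\theta)$. The linearization at this point differs by $O(\eps)$ from the triangular operator
\[
(U,W,\eta)\mapsto\big(\cL_+U,\ U'(L),\ \cL_-W-\eta+(2SW_*+1)U\big),
\]
which is uniformly invertible. The second derivatives of the nonlinear terms are bounded on bounded sets, uniformly in $L$. So the contraction principle gives a solution at distance $O(\eps^2+\eps\theta)$ from $(S,W_*,\eta_*)$, depending continuously on $\theta$. It is nonconstant, and $\|a\|_\infty^2=2\zeta+O(1)$. The value $f/\sqrt\zeta=\eta\sqrt{1+\theta^2}$ equals $F_0+O(\eps^2)$ at $\theta=0$ and $\frac4\pi+O(\eps)>1$ at $\theta=1$. The intermediate value theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} and Theorem \ref{T1}(iii)]
Let $f$ be large. Propositions~\ref{Pup} and~\ref{Plow} give the second inclusion in Theorem~\ref{T3}. In the first inclusion the values $\zeta\le f^2$ are covered by Lemma~\ref{Lbif}. If $f^2\le\zeta\le\frac{\pi^2}8f^2-C'f^{-2}$ with a large constant $C'$, then $F_0+C\zeta^{-2}\le f/\sqrt\zeta\le1$ and Proposition~\ref{Pex} applies. The largest of these values of $\zeta$ yields Theorem~\ref{T1}(iii).
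\end{proof}

\section{Conclusions}\label{Sconc}

Lowering the dispersion cannot raise the amplitude of a frequency comb beyond $3|f|$, and for strong forcing the largest possible amplitude is $\frac\pi2|f|+O(|f|^{-1})$. If $|d|$ may be chosen freely, then for normal dispersion combs exist exactly in the bistable region. For anomalous dispersion and strong forcing there are none at or below the Turing threshold, and none at or above $\pi^2f^2/8$. Two questions remain open.
\begin{itemize}
\item Does $\zeta<\pi^2f^2/8$ hold for all nonconstant solutions, without assuming that $|f|$ is large? For $d>0$ and moderate $|f|$ we only have $\zeta<3f^2$.
\item Can one take $C=0$ in Theorem~\ref{T1}(ii)? For $d<0$ this is true by \eqref{normalbound}.
\end{itemize}

\end{document}
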